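\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}

\title{Facet numbers of high-dimensional random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
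The number of facets is a basic measure of the complexity of a random convex hull. When the sample size is exponential in the dimension $d$, its expectation is known in wide generality to be $d^{d/2}$ up to an exponential factor, but this factor has been identified only in rotationally invariant models. In this paper we determine it for every log-concave distribution. Up to a subexponential factor and a shift of the level by $O(\sqrt d)$, the convex hull of $N$ points has on average $\sqrt{d!}\,\cA(\log N)$ facets. Here $\cA(r)$ is the area of the level set at height $r$ of the Cram\'er transform, measured in the Riemannian metric given by its Hessian. For product measures, and in particular for the cube, the exponential rate exists and solves an explicit one-dimensional variational problem. We also find the best constant in the universal upper bound for the expected number of facets.
\end{abstract}

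\section{Introduction} \label{sec:intro}

\subsection{Motivations}
Let $X_1, \ldots, X_N$ be independent random vectors in $\R^d$ with a common distribution $\mu$, and let $P_N$ be their convex hull. Our object of study is
\[
F_\mu(N) := \E[\text{number of facets of } P_N]
\]
when $\mu$ is log-concave and $d$ is large. We begin with the problem and with two topics related to it.

\subsubsection{Facets in the exponential regime}
For fixed $d$ and $N \to \infty$ the behavior of $F_\mu(N)$ is a classical subject (see for example \cite{R05} and \cite[Chapter 8]{SW08}). When the dimension grows, a natural scale is $N \approx e^{rd}$ with $r > 0$ fixed. This is the scale on which the hull of a sample from the cube comes to fill most of the volume \cite{DFM92}, and on which B\'ar\'any and P\'or \cite{BP01} found $0/1$ polytopes with superexponentially many facets.

Sharp results in this regime rely on rotational invariance. For the Gaussian measure, B\"or\"oczky, Lugosi and Reitzner \cite{BLR24} proved that
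\begin{equation} \label{eqn:gaussian}
F_\mu(N) = \big( (4\pi + o(1)) \log (N/d) \big)^{(d-1)/2} \quad \text{as } N/d \to \infty,
\end{equation}
and Bonnet and O'Reilly \cite{BO22} treated the uniform distribution on the sphere. The closest work to ours is the recent paper \cite{BP26} of Brazitikos and Pafis. For every log-concave $\mu$ they showed that
\begin{equation} \label{eqn:BP.upper}
F_\mu(N) \leq C^d N d^{(d-3)/2}, \quad N \geq 2d,
\end{equation}
and that $F_\mu(N) \geq d^{d/2} e^{-Cd}$ for some $N$ with $\log N$ of order $d$. They obtained a lower bound of the same form for a class of compactly supported product measures and all small $r$. These estimates identify the leading term $d^{d/2}$ and leave the exponential factor open. For example, if $\mu$ is uniform on the cube, does
\begin{equation} \label{eqn:problem}
\lim_{d \to \infty} \frac{1}{\sqrt d}\, F_\mu(\lceil e^{rd} \rceil)^{1/d}
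\end{equation}
exist, and what is it? For a general log-concave $\mu$, which feature of the measure decides the answer? As far as we know neither question has been answered, and we answer both here.

\subsubsection{Hard and soft maxima of random linear functions}
The support function of $P_N$ is the random convex function $y \mapsto \max_i \langle y, X_i \rangle$. The facets of $P_N$ correspond to the rays along which $d$ of the linear functions attain the maximum together. The soft maximum $\log \big( \frac1N \sum_i e^{\langle y, X_i \rangle} \big)$ is much simpler, since it converges to the logarithmic Laplace transform $\Lambda$ of $\mu$. Our main theorem says that in high dimensions the combinatorics of the hard maximum can be read off from the Riemannian geometry of $\Lambda$. The same geometry is familiar in statistics, as the Fisher metric of an exponential family, and in optimization, as the metric of the entropic barrier \cite{BE19}.

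\subsubsection{Monotonicity in the sample size}
It is natural to ask whether the expected face numbers of a uniform random polytope in a convex body increase with $N$ \cite{DGGMR13}. Pafis and Tziotziou \cite{PT26} recently proved this for vertices. For facets it is known for balls and for Gaussian samples \cite{BR17}, but to our knowledge it is open for general bodies when $d \geq 4$. We do not settle that question. Our formula does show that for the cube, and for all products of identical log-concave factors, the exponential rate is strictly increasing in $r$.

\subsection{Summary of the paper}
In Section \ref{sec:geometry} we equip the domain of $\Lambda$ with the metric $\nabla^2 \Lambda$ and define $\cA_\mu(r)$, the area of the level set at height $r$ of the Cram\'er transform. We establish the basic properties of this function and recall the integral geometric formula for $F_\mu(N)$.

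Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. It states that
\begin{equation} \label{eqn:informal}
F_\mu(N) \approx \sqrt{d!}\; \cA_\mu(\log N)
\end{equation}
uniformly over all log-concave measures, up to a factor $\exp(O(\sqrt d \log^{3/2} d))$ and a shift of $\log N$ by $O(\sqrt d)$. The proof attaches to each hyperplane an exponential tilt of $\mu$. The contribution of the hyperplane to the facet count is then shown to be, with this accuracy, a fixed multiple of the area element at that tilt.

In Section \ref{sec:further} we apply the formula. For product measures we prove that the limit \eqref{eqn:problem} exists for every $r > 0$ and compute it. We also show that the constant $C$ in \eqref{eqn:BP.upper} can be taken to be $\sqrt{2\pi} + o(1)$ in the exponential regime, and that this is best possible.

\section{The geometry of a log-concave measure} \label{sec:geometry}

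\subsection{Preliminaries}
Unless stated otherwise $d \geq 3$, and $\mu$ is a probability measure on $\R^d$ with a log-concave density $f$. Translations play no role, so we take its barycenter to be the origin. A measure is isotropic if it has mean zero and identity covariance. The letter $C$ and the constants implied by $O(\cdot)$ are absolute, and may change from line to line. We write $du$ for the (unnormalized) surface measure on $S^{d-1}$, and set
\[
\varepsilon_d := \sqrt d\, (\log d)^{3/2}.
\]
The next two lemmas list the known facts about log-concave measures that we use.

\begin{lemma} \label{lem:1d}
Let $\xi$ be a real random variable with a log-concave density $A$, mean $m$ and standard deviation $s$. Write $q(t) = \PP(\xi > t)$.
\begin{enumerate}
\item[(i)] We have $A \leq 1/s$, $A(m) \geq 1/(8s)$, $1/e \leq q(m) \leq 1 - 1/e$, and $\PP(|\xi - m| > vs) \leq e^{1-v}$ for $v \geq 0$.
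\item[(ii)] On the interval $\{0 < q < 1\}$ the hazard rate $\lambda := A/q$ is non-decreasing and $A/(1-q)$ is non-increasing. Consequently, for $t$ in this interval and $v \geq 0$,
\begin{equation} \label{eqn:hazard}
q(t+v) \leq q(t) e^{-\lambda(t) v}, \qquad A(t-v) \leq A(t) e^{\lambda(t) v}, \qquad \E[\xi - t \mid \xi > t] \leq \frac{1}{\lambda(t)},
\end{equation}
and $A(t) \geq \min\{q(t), 1 - q(t)\}/(8s)$.
\end{enumerate}
\end{lemma}

Part (i) can be found in \cite[Section 5]{LV07}. Part (ii) holds because $q$ and $1-q$ are log-concave and $\lambda = -(\log q)'$.

\begin{lemma} \label{lem:known} {\ }
\begin{enumerate}
\item[(i)] (Fradelizi \cite{F97}) A log-concave density $g$ on $\R^d$ with barycenter $z$ satisfies $\sup g \leq e^d g(z)$.
\item[(ii)] (Klartag \cite{K23}) There is an absolute constant $C_0 \geq 1$ such that, with $\kappa := C_0 \log d$, every isotropic log-concave measure $\nu$ on $\R^d$ satisfies $\mathrm{Var}_\nu(\phi) \leq \kappa \int |\nabla \phi|^2 d\nu$ for locally Lipschitz $\phi$. Hence, by a theorem of Gromov and Milman \cite{GM83}, if $\phi$ is $1$-Lipschitz then
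\begin{equation} \label{eqn:concentration}
\nu \Big( \Big| \phi - \int \phi\, d\nu \Big| \geq v \Big) \leq C e^{-v/(C\sqrt\kappa)}, \quad v \geq 0.
\end{equation}
\end{enumerate}
\end{lemma}

The symbol $\kappa$ keeps this meaning throughout the paper.

\subsection{Level sets of the Cram\'er transform}
Let $\Lambda(y) = \log \int e^{\langle y, x \rangle} d\mu(x)$ and $\cD = \{\Lambda < \infty\}$. For $y \in \cD$ the tilted measure $\mu_y$ has the log-concave density $f_y(x) = f(x) e^{\langle y, x \rangle - \Lambda(y)}$. Its mean is $m(y) = \nabla \Lambda(y)$ and its covariance matrix is $\Sigma_y = \nabla^2 \Lambda(y)$. We define
\[
I(y) := \langle y, m(y) \rangle - \Lambda(y), \qquad \sigma(y) := \langle \Sigma_y y, y \rangle^{1/2}.
\]
Thus $I(y)$ is the relative entropy of $\mu_y$ with respect to $\mu$. It is also the value of the Cram\'er transform $\Lambda^*$ at $m(y)$. The proof of the following elementary lemma, which is valid in all dimensions $d \geq 1$, is deferred to the appendix.

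\begin{lemma} \label{lem:basic}
The set $\cD$ is open and convex. Fix $u \in S^{d-1}$ and let $\rho > 0$ vary subject to $\rho u \in \cD$.
\begin{enumerate}
\item[(i)] The map $\rho \mapsto \langle u, m(\rho u) \rangle$ increases continuously from $0$ to the supremum of $\langle u, \cdot \rangle$ over the support of $\mu$. The map $\rho \mapsto I(\rho u)$ is an increasing bijection onto $(0, \infty)$, and $\rho\, \partial_\rho I = \sigma^2$.
\item[(ii)] We have $\sigma \leq 10(I + 2)$ on $\cD$, and $\sigma \geq 1/4$ wherever $I \geq 1$.
\end{enumerate}
\end{lemma}

\begin{definition}
Give $\cD$ the Riemannian metric $\nabla^2 \Lambda$, and let $d\Vol = \sqrt{\det \Sigma_y}\, dy$ be its volume. For $r > 0$ we denote by $\cA(r) = \cA_\mu(r)$ the $(d-1)$-dimensional Riemannian area of the hypersurface $\{I = r\}$.
\end{definition}

The map $m$ carries this metric to $\nabla^2 \Lambda^*$, so $\cA(r)$ is equally the area of $\{\Lambda^* = r\}$ in the Hessian metric of $\Lambda^*$. It is unchanged when $\mu$ is replaced by an affine image.

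We compute $\cA$ in polar coordinates. For $u \in S^{d-1}$ and $r > 0$, let $y = \rho u$ be the point of the ray with $I(y) = r$, and put
\begin{equation} \label{eqn:a}
a_u(r) := \frac{\rho^d \sqrt{\det \Sigma_y}}{\sigma(y)}.
\end{equation}
Since $d\rho/\rho = dI/\sigma^2$, we have $d\Vol = \sigma^{-1} a_u(I)\, dI\, du$. The Riemannian gradient of $I$ at $y$ is the vector $y$, whose length is $\sigma(y)$. So the coarea formula gives
\begin{equation} \label{eqn:polar}
\cA(r) = \int_{S^{d-1}} a_u(r)\, du.
\end{equation}

\begin{example} \label{ex:gaussian}
For the standard Gaussian measure the metric is Euclidean and $I(y) = |y|^2/2$, so $\cA(r) = |S^{d-1}| (2r)^{(d-1)/2}$. Because $\sqrt{d!}\, |S^{d-1}| = (2\pi)^{d/2} e^{o(d)}$, formula \eqref{eqn:informal} agrees with \eqref{eqn:gaussian}.
\end{example}

The area element can decrease along a ray, but only slowly.

\begin{lemma} \label{lem:monotone}
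For every $u \in S^{d-1}$ the function $r \mapsto e^{\kappa r} a_u(r)$ is non-decreasing. Hence so is $r \mapsto e^{\kappa r} \cA(r)$.
\end{lemma}
\begin{proof}
Let $y = \rho u$ and $X \sim \mu_y$. Then $Y = \Sigma_y^{-1/2}(X - m(y))$ is isotropic and log-concave. Write $Y = Y_1 \theta + Y'$, where $\theta = \Sigma_y^{1/2} y/\sigma$ is a unit vector and $Y' \perp \theta$. Note that $\langle y, X - m(y) \rangle = \sigma Y_1$. The third derivatives of $\Lambda$ are the centered third moments of $\mu_y$, so
\[
\rho\, \partial_\rho \log \det \Sigma_y = \sigma\, \E[|Y|^2 Y_1], \qquad \rho\, \partial_\rho \log \sigma = 1 + \frac{\sigma}{2} \E[Y_1^3].
\]
It follows that $\rho\, \partial_\rho \log a_u = d - 1 + \frac{\sigma}{2} \E[|Y'|^2 Y_1]$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:known}(ii),
\[
\big( \E[|Y'|^2 Y_1] \big)^2 \leq \mathrm{Var}(|Y'|^2) \leq 4\kappa (d-1).
\]
Dividing by $\rho\, \partial_\rho I = \sigma^2$, we get
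\[
\frac{d}{dr} \log a_u(r) \geq \frac{d-1}{\sigma^2} - \frac{\sqrt{\kappa(d-1)}}{\sigma} \geq -\frac{\kappa}{4}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:area.volume}
For $r > 0$ we have
\begin{align}
\cA(r) &\leq 10(r+3) e^{\kappa}\, \Vol(r \leq I \leq r+1), \label{eqn:area.by.volume} \\
\Vol(r - w \leq I \leq r) &\leq 4w e^{\kappa w} \cA(r) \quad \text{if } 0 \leq w \leq r - 1, \label{eqn:volume.by.area} \\
\cA(r) &\leq 10(r+3) e^{\kappa + r + 1} (2\pi e)^{d/2}. \label{eqn:area.universal}
\end{align}
\end{lemma}
\begin{proof}
The first two bounds follow from $d\Vol = \sigma^{-1} a_u(I)\, dI\, du$, Lemma \ref{lem:basic}(ii) and Lemma \ref{lem:monotone}.

For the third, let $h = -\int f_y \log f_y$. Jensen's inequality for the concave function $\log f_y$ gives $-h \leq \log f_y(m(y)) = \log f(m(y)) + I(y)$. Since Gaussians maximize entropy for a given covariance, $e^h \leq (2\pi e)^{d/2} \sqrt{\det \Sigma_y}$. Together these yield
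\[
e^{-I(y)} \sqrt{\det \Sigma_y} \leq (2\pi e)^{d/2} f(m(y)) \det \Sigma_y.
\]
Following Klartag \cite{K06}, we change variables by the injective map $m$, whose Jacobian is $\det \Sigma_y$. This shows that $\int_\cD e^{-I} d\Vol \leq (2\pi e)^{d/2}$, and \eqref{eqn:area.universal} now follows from \eqref{eqn:area.by.volume}.
\end{proof}

\subsection{An integral formula for the facets}
For $u \in S^{d-1}$ and $q \in (0,1)$, let $t$ be the number with $\mu(\langle u, x \rangle > t) = q$, and let $H(u,q)$ be the hyperplane $\{\langle u, x \rangle = t\}$. Write $A(u,q)$ for the integral of $f$ over $H(u,q)$, and $\lambda(u,q) = A(u,q)/q$ for the hazard rate of the marginal in direction $u$.

For a hyperplane $H$ that meets the interior of the support of $\mu$, we define
\[
J_\mu(H) := (d-1)!\; \E \big[ \mathrm{vol}_{d-1}\, \mathrm{conv}\{Z_1, \ldots, Z_d\} \big],
\]
where the $Z_i$ are independent points of $H$ with density proportional to $f$. Finally we set
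\begin{equation} \label{eqn:Phi}
\Phi(q) := \int_{S^{d-1}} \lambda(u,q)^{d-1} J_\mu(H(u,q))\, du.
\end{equation}
The hyperplane of a facet of $P_N$ bounds an open half-space that contains no sample point. We call the $\mu$-measure of this half-space the mass of the facet. The next formula is standard; versions of it underlie \cite{BR17, BP26, DGGMR13}.

\begin{proposition} \label{prop:BP}
Let $N \geq d+1$ and let $Q \subset (0,1)$ be a Borel set. The expected number of facets of $P_N$ with mass in $Q$ is
\begin{equation} \label{eqn:BP}
\binom{N}{d} \int_Q q^{d-1} (1-q)^{N-d}\, \Phi(q)\, dq = \frac1d\, \E \big[ \Phi(B)\, 1_{B \in Q} \big],
\end{equation}
where $B$ is the $d$-th smallest of $N$ independent uniform random variables on $(0,1)$.
\end{proposition}
\begin{proof}
Almost surely $P_N$ is simplicial. Given $d$ sample points and a side of their affine hull with measure $q$, that side is empty with probability $(1-q)^{N-d}$. By the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW08}, the required expectation is
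\[
\binom{N}{d} \int_{S^{d-1}} \int_\R 1_{q \in Q}\, (1-q)^{N-d} A^d J_\mu(H)\, dt\, du,
\]
where every hyperplane appears once for each of its sides. Substituting $A\, dt = -dq$ and $A = \lambda q$ gives the left hand side of \eqref{eqn:BP}. The density of $B$ is $d \binom{N}{d} q^{d-1} (1-q)^{N-d}$, which gives the right hand side.
\end{proof}

\section{Facets and area} \label{sec:main}

\subsection{Main results}

\begin{theorem} \label{thm:main}
There are absolute constants $C_1$ and $C_2$ with the following property. If $\mu$ is a log-concave probability measure on $\R^d$ with a density and $C_1 \sqrt d < \log N \leq d^{3/2}$, then
\begin{equation} \label{eqn:main}
e^{-C_2 \varepsilon_d} \cA_\mu \big( \log N - C_1 \sqrt d \big) \leq \frac{F_\mu(N)}{\sqrt{d!}} \leq e^{C_2 \varepsilon_d} \cA_\mu \big( \log N + C_1 \sqrt d \big).
\end{equation}
\end{theorem}

In particular, suppose $\mu_d$ is a sequence of log-concave measures for which $\frac1d \log \cA_{\mu_d}(rd)$ converges, locally uniformly in $r > 0$, to a continuous function $\Psi$. Then the limit \eqref{eqn:problem} exists and equals $e^{\Psi(r) - 1/2}$. Without any regularity assumption, the shift in \eqref{eqn:main} can be removed by averaging over $r$.

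\begin{corollary} \label{cor:average}
For $0 < a < b$ there is a constant $C_{a,b}$ such that, for all $d \geq C_{a,b}$ and all $\mu$ as above,
\[
\int_a^b \left| \log \frac{F_\mu(\lceil e^{rd} \rceil)}{\sqrt{d!}\; \cA_\mu(rd)} \right| dr \leq C_{a,b}\, \varepsilon_d.
\]
\end{corollary}

As $\varepsilon_d = o(d)$, this identifies the exponential factor for every log-concave measure. The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item Proposition \ref{prop:simplex} evaluates $J$ for a section of an isotropic measure, provided that the hyperplane is not far out in the tail.
\item Lemma \ref{lem:tilt} finds, for each hyperplane, a tilt $\mu_y$ for which this proviso holds and $|y|$ is close to the hazard rate.
\item Proposition \ref{prop:pointwise} combines the two, and shows that the integrand of \eqref{eqn:Phi} is essentially $\sqrt{d!}$ times the area element $a_u$.
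\end{itemize}

\begin{remark}[Relation to earlier methods]
The use of the Cram\'er transform to locate the boundary of a random polytope goes back to \cite{DFM92}. The idea of inserting exponential tilts into the Blaschke--Petkantschin formula is due to Brazitikos and Pafis \cite{BP26}. They estimate the random simplex through the supremum of a density, which costs a factor $C^d$. Here we estimate it through the covariance of the tilt, and we choose the tilt so that raising the hazard rate to the power $d-1$ costs only $e^{O(\sqrt d)}$.
\end{remark}

\subsection{Random simplices in a section}

\begin{proposition} \label{prop:simplex}
Let $\nu$ be an isotropic log-concave measure on $\R^d$. If both sides of the hyperplane $H$ have $\nu$-measure at least $1/d$, then
\[
J_\nu(H) = \sqrt{d!}\; e^{O(\varepsilon_d)}.
\]
\end{proposition}

Since $H$ is a null set, the concentration inequality \eqref{eqn:concentration} does not apply to it directly. We first thicken the section by moving its points slightly towards a fixed apex. In the next lemma $g$ is the density of $\nu$, and $Z$ is a random point of $H$ with density proportional to $g$.

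\begin{lemma} \label{lem:thicken}
There is a point $z \notin H$ with $|z| \leq \sqrt2$ and the following property. If $\tau$ is uniform on $[0, 1/d]$ and independent of $Z$, then $Z' = (1-\tau) Z + \tau z$ has a density bounded by $Mg$, where $M = 32 e^2 d^2$.
\end{lemma}
\begin{proof}
Let $H^+$ be an open side of $H$ with $\nu(H^+) \geq 1/2$, and let $z$ be the barycenter of $\nu$ conditioned on $H^+$. Under the conditioned measure every unit linear functional has second moment at most $2$, so $|z| \leq \sqrt2$. By Lemma \ref{lem:1d}(i) the distance to $H$ has conditional density at most $2$, so $\dist(z, H) \geq 1/4$.

Let $x \in H$. Log-concavity along the segment $[x,z]$ gives $\sup_{H^+} g \geq g(x)$, so $g(z) \geq e^{-d} g(x)$ by Lemma \ref{lem:known}(i). Therefore
\[
g((1-\tau) x + \tau z) \geq g(x)^{1-\tau} g(z)^\tau \geq g(x)/e, \quad 0 \leq \tau \leq 1/d.
\]
The map $(x, \tau) \mapsto (1-\tau) x + \tau z$ is injective on $H \times [0, 1/d]$, and its Jacobian is $(1-\tau)^{d-1} \dist(z,H) \geq 1/(4e)$. The pair $(Z, \tau)$ has density $d\, g(x)/\alpha$, where $\alpha = \int_H g \geq 1/(8d)$ by Lemma \ref{lem:1d}(ii). Hence the density of $Z'$ is at most $(d/\alpha) \cdot 4e \cdot e\, g \leq Mg$.
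\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simplex}]
Let $\phi$ be $1$-Lipschitz. By Lemma \ref{lem:thicken} and \eqref{eqn:concentration},
\[
\PP \Big( \Big| \phi(Z') - \int \phi\, d\nu \Big| \geq v \Big) \leq \min \big\{ 1, CM e^{-v/(C\sqrt\kappa)} \big\},
\]
so the $L^2$ norm of $\phi(Z') - \int \phi\, d\nu$ is at most $C \sqrt\kappa \log M$. Taking $\phi = |\cdot|$ shows that $\E|Z'|^2 \leq Cd$. As $Z - Z' = \frac{\tau}{1-\tau}(Z' - z)$, we get $\E|Z - Z'|^2 \leq C$. Thus there is a number $L$, with $\sqrt\kappa \leq L \leq C (\log d)^{3/2}$, such that
\begin{equation} \label{eqn:section.concentration}
\E \Big( \phi(Z) - \int \phi\, d\nu \Big)^2 \leq L^2 \quad \text{for every $1$-Lipschitz } \phi.
\end{equation}

We begin with the upper bound. Identify $H$ with $\R^{d-1}$. Then $(d-1)!$ times the volume of the simplex is the absolute value of the determinant with rows $(1, Z_i)$. By the classical formula for a determinant with i.i.d.~rows, its second moment is $d! \det \mathrm{Cov}(Z)$. By \eqref{eqn:section.concentration} we have $\mathrm{tr}\, \mathrm{Cov}(Z) \leq \E|Z|^2 \leq (\sqrt d + L)^2$, and the inequality of the means gives
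\[
J_\nu(H)^2 \leq d! \left( \frac{(\sqrt d + L)^2}{d-1} \right)^{d-1} \leq d!\, e^{C\varepsilon_d}.
\]

For the lower bound, note that $(d-1)!$ times the volume of the simplex is the product, over $2 \leq i \leq d$, of the distances from $Z_i$ to the affine hull of $Z_1, \ldots, Z_{i-1}$. Integrating out $Z_d, Z_{d-1}, \ldots$ in turn, we obtain
\[
J_\nu(H) \geq \prod_{j=2}^d \beta_j, \qquad \beta_j := \inf_E \E[\dist(Z, E)],
\]
where $E$ ranges over the affine subspaces of $H$ of codimension $j$ in $\R^d$. We estimate $\beta_j$ in two ways.

First let $\phi = \dist(\cdot, E)$. By isotropy $\int \phi^2 d\nu \geq j$, and $\mathrm{Var}_\nu(\phi) \leq \kappa$. Hence $\int \phi\, d\nu \geq \sqrt j - \sqrt\kappa$, and \eqref{eqn:section.concentration} gives $\beta_j \geq \sqrt j - 2L$. In particular
\[
\beta_j \geq \sqrt j\, e^{-4L/\sqrt j} \quad \text{for } j > 16L^2.
\]

Next choose $E'$ of codimension $2$ with $E \subset E' \subset H$. Let $\ell$ be an affine function with $|\ell| = \dist(\cdot, E')$ on $H$ and $\ell(z) = 0$. Then $|\nabla \ell| \geq 1$ and $\ell(Z') = (1-\tau) \ell(Z)$. By Lemmas \ref{lem:thicken} and \ref{lem:1d}(i),
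\[
\PP(|\ell(Z)| \leq v) \leq \PP(|\ell(Z')| \leq v) \leq 2Mv.
\]
Taking $v = 1/(4M)$ shows that $\beta_j \geq 1/(8M)$ for every $j$.

We use the second estimate for $j \leq 16L^2$ and the first for the remaining indices. This gives $J_\nu(H) \geq \sqrt{d!} \exp(-8L\sqrt d - CL^2 \log d)$, as required.
\end{proof}

\subsection{Matching a hyperplane with a tilt}
The obvious tilt to attach to a hyperplane is the one whose mean lies on it. Its length may, however, differ from the hazard rate by a constant factor, and this would produce an error $C^d$. We avoid the error by moving the tilt into a narrow window around the hazard rate.

\begin{lemma} \label{lem:tilt}
Let $d \geq 4$ and $\eta = d^{-1/2}$. Let $u \in S^{d-1}$ and $q = e^{-r} \leq 1/4$, and write $\lambda = \lambda(u,q)$. Then there is a point $y = \rho u \in \cD$ such that
\begin{enumerate}
\item[(i)] $(1-\eta) \lambda \leq \rho \leq (1+\eta) \lambda$;
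\item[(ii)] both sides of $H(u,q)$ have $\mu_y$-measure at least $e^{-3} \eta$;
\item[(iii)] $|I(y) - r| \leq C(\sqrt d + \log(r+2))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statement concerns only the marginal $\xi = \langle u, X \rangle$. Let $A(\cdot)$ be its density under $\mu$, and let $t$ satisfy $\mu(\xi > t) = q$. Then $A(t) = \lambda q$, and $t > 0$ because $q < 1/e$. Define
\[
W_\pm(\rho) = \int_0^\infty e^{\pm \rho v} A(t \pm v)\, dv, \qquad W = W_- + W_+ = e^{\Lambda(\rho u) - \rho t}.
\]
Under $\mu_{\rho u}$ the events $\{\xi < t\}$ and $\{\xi > t\}$ have probabilities $W_-/W$ and $W_+/W$, and the density of $\xi$ at $t$ is $\lambda q/W$. If $\bar\xi$ denotes the tilted mean of $\xi$, then
\begin{equation} \label{eqn:I.W}
I(\rho u) = \rho (\bar\xi - t) - \log W.
\end{equation}

Clearly $W_+ \geq q$. The first inequality in \eqref{eqn:hazard}, after an integration by parts, and the second one give
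\begin{equation} \label{eqn:W.upper}
W_+(\rho) \leq \frac{\lambda q}{\lambda - \rho} \quad \text{for } 0 \leq \rho < \lambda, \qquad W_-(\rho) \leq \frac{\lambda q}{\rho - \lambda} \quad \text{for } \rho > \lambda.
\end{equation}
Let $t' < t$ satisfy $\mu(\xi > t') = 2q \leq 1/2$. The ratio of $A$ to the distribution function is non-increasing, so $A \geq A(t)/2$ on $[t', t]$. This interval has measure $q$, so its length is at most $2/\lambda$. Hence
\begin{equation} \label{eqn:W.lower}
W_-(\rho) \geq e^{-2} q \quad \text{for } 0 \leq \rho \leq \lambda.
\end{equation}
By Lemma \ref{lem:basic}(i) there is $\rho_0 > 0$ for which $\bar\xi = t$. We distinguish three cases.

\emph{Case 1: $|\rho_0/\lambda - 1| \leq \eta$.} Take $\rho = \rho_0$. Then (ii) follows from Lemma \ref{lem:1d}(i), and $I = -\log W \leq r$ by \eqref{eqn:I.W}. The tilted standard deviation of $\xi$ is $\sigma/\rho$, so the same lemma gives $\lambda q e^{I} \geq \rho/(8\sigma)$. Thus $I \geq r - \log(16\sigma)$, and $\sigma \leq 10(r+2)$ by Lemma \ref{lem:basic}(ii).

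\emph{Case 2: $\rho_0 < (1-\eta)\lambda$.} Take $\rho = (1-\eta)\lambda$. By \eqref{eqn:W.upper} we have $W_+ \leq q/\eta$, and in particular $\rho u \in \cD$. Since $\bar\xi > t$, Lemma \ref{lem:1d}(i) gives $W_+ \geq W/e$. Therefore $q \leq W \leq eq/\eta$, and (ii) follows from \eqref{eqn:W.lower}. The tilted hazard rate at $t$ is $\lambda q/W_+ \geq \eta\lambda$. By the last inequality in \eqref{eqn:hazard}, $0 \leq \bar\xi - t \leq 1/(\eta\lambda)$. Now (iii) follows from \eqref{eqn:I.W}.

\emph{Case 3: $\rho_0 > (1+\eta)\lambda$.} Take $\rho = (1+\eta)\lambda$, so that $\rho u \in \cD$ and $\bar\xi < t$. This time $W/e \leq W_- \leq q/\eta$ and $W_+ \geq q$. Again $q \leq W \leq eq/\eta$, and (ii) holds. Applying the last inequality in \eqref{eqn:hazard} to $-\xi$ gives $0 \leq t - \bar\xi \leq W_-/(\lambda q) \leq 1/(\eta\lambda)$, and (iii) follows as before.
\end{proof}

\begin{proposition} \label{prop:pointwise}
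Let $d \geq e^6$, $u \in S^{d-1}$ and $q = e^{-r} \leq 1/4$. There is $r^* > 0$ with $|r^* - r| \leq C(\sqrt d + \log(r+2))$ such that
\[
\lambda(u,q)^{d-1} J_\mu(H(u,q)) = \sqrt{d!}\; a_u(r^*)\, e^{O(\varepsilon_d)}.
\]
\end{proposition}
\begin{proof}
Let $y = \rho u$ be given by Lemma \ref{lem:tilt}, and put $r^* = I(y)$ and $H = H(u,q)$. The densities $f$ and $f_y$ are proportional on $H$, so $J_\mu(H) = J_{\mu_y}(H)$.

The map $x \mapsto m(y) + \Sigma_y^{1/2} x$ carries an isotropic log-concave measure $\nu$ to $\mu_y$, and a hyperplane $\widetilde H$ onto $H$. It multiplies $(d-1)$-dimensional volumes in $\widetilde H$ by
\[
\frac{\det \Sigma_y^{1/2}}{|\Sigma_y^{1/2} u|} = \frac{\rho \sqrt{\det \Sigma_y}}{\sigma(y)}.
\]
Comparing with \eqref{eqn:a}, we find that
\[
\lambda^{d-1} J_\mu(H) = (\lambda/\rho)^{d-1}\, a_u(r^*)\, J_\nu(\widetilde H).
\]
The first factor is $e^{O(\sqrt d)}$ by Lemma \ref{lem:tilt}(i). Both sides of $\widetilde H$ have $\nu$-measure at least $e^{-3} d^{-1/2} \geq 1/d$, so Proposition \ref{prop:simplex} evaluates the last factor.
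\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $R = \log N$. The hypothesis implies that $d > C_1$, so by taking $C_1$ large we may assume that $d$ exceeds any given absolute constant. Set
\[
q_- = e^{-3\sqrt d}/N, \qquad q_+ = d^3/N.
\]
Since $R > C_1 \sqrt d$, we have $q_+ \leq 1/4$ and $N \geq 2d$. We split the facets according to their mass.

\emph{Masses in $[q_-, q_+]$.} Here $|r - R| \leq 3\sqrt d$ and $\log(r+2) \leq C \log d$. If $C_1$ is large enough, the number $r^*$ in Proposition \ref{prop:pointwise} lies in $[R - C_1\sqrt d, R + C_1\sqrt d]$ for every $u$. By Lemma \ref{lem:monotone},
\[
e^{-2\kappa C_1 \sqrt d}\, a_u(R - C_1\sqrt d) \leq a_u(r^*) \leq e^{2\kappa C_1 \sqrt d}\, a_u(R + C_1\sqrt d).
\]
Integrating over $u$, and noting that $\kappa \sqrt d \leq C\varepsilon_d$, we obtain
\begin{equation} \label{eqn:Phi.main}
e^{-C\varepsilon_d} \cA(R - C_1\sqrt d) \leq \frac{\Phi(q)}{\sqrt{d!}} \leq e^{C\varepsilon_d} \cA(R + C_1\sqrt d), \quad q_- \leq q \leq q_+.
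\end{equation}
The random variable $B$ of Proposition \ref{prop:BP} satisfies
\begin{equation} \label{eqn:B}
\PP(B > q_+) \leq \frac{\E B}{q_+} \leq \frac{1}{d^2}, \qquad \PP(B < q_-) \leq (Nq_-)^d = e^{-3d^{3/2}}.
\end{equation}
So $B \in [q_-, q_+]$ with probability at least $1/2$. The lower bound in \eqref{eqn:main} now follows from \eqref{eqn:BP} and \eqref{eqn:Phi.main}.

\emph{Masses above $q_+$.} By a union bound over the $d$-subsets of the sample and the two sides of their affine hulls, the expected number of these facets is at most
\[
2 \binom{N}{d} (1 - q_+)^{N-d} \leq 2 \exp \big( d^{5/2} - d^3/2 \big) \leq 1.
\]

\emph{Masses below $q_-$.} Let $q = e^{-r} < q_-$ and $s = C(\sqrt d + \log(r+2))$. Proposition \ref{prop:pointwise} and Lemma \ref{lem:monotone} give $\Phi(q) \leq \sqrt{d!}\, e^{C\varepsilon_d + 2\kappa s} \cA(r+s)$. By \eqref{eqn:area.universal},
\[
\Phi(e^{-r}) \leq \sqrt{d!}\, \exp \big( r + Cd + C \log d\, \log(r+2) \big) \leq C^d \sqrt{d!}\; e^{2r}.
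\]
For large $d$ we have $\binom{N}{d} C^d \sqrt{d!} \leq N^d$. By \eqref{eqn:BP}, the expected number of these facets is at most
\[
N^d \int_{R + 3\sqrt d}^\infty e^{-(d-2) r}\, dr \leq \exp \big( 2R - 3(d-2)\sqrt d \big) \leq 1.
\]

Adding the three contributions gives
\[
F_\mu(N) \leq \sqrt{d!}\; e^{C\varepsilon_d} \cA(R + C_1\sqrt d) + 2.
\]
Every $d$-polytope has at least $d + 1 \geq 4$ facets, so the last term is at most $F_\mu(N)/2$. This proves the upper bound. \qed

\begin{proof}[Proof of Corollary \ref{cor:average}]
Let $G(x) = \log \cA(x) + \kappa x$, which is non-decreasing by Lemma \ref{lem:monotone}, and let $s = C_1\sqrt d + 1$. For large $d$ and $x \in [ad/2, bd]$, Theorem \ref{thm:main} gives
\begin{equation} \label{eqn:G}
G(x-s) - C\varepsilon_d \leq \log \frac{F_\mu(\lceil e^x \rceil)}{\sqrt{d!}} + \kappa x \leq G(x+s) + C\varepsilon_d.
\end{equation}
Hence the integrand in the corollary, at $x = rd$, is at most $G(x+s) - G(x-s) + C\varepsilon_d$. By monotonicity,
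\[
\frac1d \int_{ad}^{bd} \big( G(x+s) - G(x-s) \big)\, dx \leq \frac{2s}{d} \big( G(bd+s) - G(ad-s) \big).
\]
By \eqref{eqn:area.universal} we have $G(bd+s) \leq C(1+b)\, d \log d$. Taking $x = ad/2$ in \eqref{eqn:G} and using $F_\mu \geq 1$, we get $G(ad-s) \geq G(ad/2+s) \geq -Cd \log d$. So the right hand side above is at most $C(1+b) \sqrt d \log d$, and the result follows.
\end{proof}

\section{Further properties of the facet number} \label{sec:further}

\subsection{Product measures}
Let $\nu$ be a probability measure on $\R$ with a log-concave density. Denote the objects of Section \ref{sec:geometry} for $\nu$ by $\Lambda_1$, $\cD_1$, $I_1$ and $\sigma_1$, and define
\begin{equation} \label{eqn:Z}
Z_\nu(\theta) := \int_{\cD_1} e^{-\theta I_1(y)} \sqrt{\Lambda_1''(y)}\, dy, \quad \theta > 0.
\end{equation}

\begin{theorem} \label{thm:product}
Let $\mu_d = \nu^{\otimes d}$, and suppose that $\frac1d \log N_d \to r \in (0, \infty)$. Then
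\begin{equation} \label{eqn:product}
\lim_{d \to \infty} \frac{1}{\sqrt d}\, F_{\mu_d}(N_d)^{1/d} = \gamma_\nu(r) := \min_{\theta > 0}\, e^{\theta r - 1/2} Z_\nu(\theta).
\end{equation}
The function $\log \gamma_\nu$ is finite, smooth, strictly increasing and strictly concave on $(0, \infty)$.
\end{theorem}
\begin{proof}
Write $Z = Z_\nu$, and let $d\omega = \sqrt{\Lambda_1''}\, dy$ be the length measure on $\cD_1$. On each side of the origin $d\omega = |dI_1|/\sigma_1$. By Lemma \ref{lem:basic}, each set $\{I_1 \leq x\}$ is compact, $Z(\theta) < \infty$ for all $\theta > 0$, and $\omega$ has infinite total mass.

Consider the probability measure $d\pi_\theta = e^{-\theta I_1} d\omega/Z(\theta)$. Under $\pi_\theta$, the mean of $I_1$ is $-(\log Z)'(\theta)$ and its variance is $(\log Z)''(\theta) \in (0, \infty)$. The mean tends to $0$ as $\theta \to \infty$, because $\omega(I_1 < x) > 0$ for all $x > 0$. It tends to $\infty$ as $\theta \to 0$, because $Z(\theta) \to \infty$ while $\omega(I_1 \leq x) < \infty$.Thus for each $r > 0$ there is a unique $\theta(r)$ for which the mean equals $r$, and $\theta(\cdot)$ is smooth and strictly decreasing. The point $\theta(r)$ minimizes the convex function $\theta \mapsto \theta r + \log Z(\theta)$. Let $\Psi(r)$ be the minimum value. Then $\Psi'(r) = \theta(r) > 0$, which proves the last assertion.

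For $\mu_d$ we have $I(y) = \sum_i I_1(y_i)$ and $\Vol = \omega^{\otimes d}$. We claim that
\begin{equation} \label{eqn:claim}
\frac1d \log \cA_{\mu_d}(R_d) \to \Psi(r) \quad \text{whenever } R_d/d \to r.
\end{equation}
The argument is that of Cram\'er's theorem. With $\theta = \theta(r)$ we have $\Vol(I \leq R_d + 1) \leq e^{\theta (R_d + 1)} Z(\theta)^d$, and the upper bound in \eqref{eqn:claim} follows from \eqref{eqn:area.by.volume}.

For the lower bound, put $w = d^{2/3}$ and $\theta_d = \theta((R_d - w)/d)$, so that $\theta_d \to \theta(r)$. Under $\pi_{\theta_d}^{\otimes d}$ the variable $I$ has mean $R_d - w$ and variance of order $d$. By Chebyshev's inequality, for large $d$ it lies in $[R_d - 2w, R_d]$ with probability at least $1/2$. Hence
\[
\Vol(R_d - 2w \leq I \leq R_d) \geq \tfrac12\, e^{\theta_d (R_d - 2w)} Z(\theta_d)^d.
\]
Since $\kappa w = o(d)$, the lower bound follows from \eqref{eqn:volume.by.area}.

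Finally, we apply \eqref{eqn:claim} with $R_d = \log N_d \pm C_1\sqrt d$ and use Theorem \ref{thm:main}. As $(d!)^{1/(2d)}/\sqrt d \to e^{-1/2}$, we obtain \eqref{eqn:product}.
\end{proof}

\begin{example}[The cube]
Let $\nu$ be uniform on $[-1,1]$, so that $\Lambda_1(y) = \log(\sinh y/y)$. Then
\[
Z_\nu(\theta) = 2 \int_0^\infty \left( \frac{\sinh y}{y}\, e^{1 - y \coth y} \right)^{\theta} \sqrt{\frac{1}{y^2} - \frac{1}{\sinh^2 y}}\; dy,
\]
and \eqref{eqn:product} gives the value of the limit \eqref{eqn:problem}. Here $\sigma_1(y) \to 1$ as $|y| \to \infty$, so $Z_\nu(\theta) \sim 2/\theta$ as $\theta \to 0$. Since $\theta(r) \to 0$ as $r \to \infty$, it follows that $\gamma_\nu(r) \sim 2\sqrt e\, r$.
\end{example}

\begin{example}[Exponential and Gaussian coordinates]
For the standard exponential distribution, the substitution $e^{v} = 1/(1-y)$ gives $d\omega = dv$ and $I_1 = e^v - 1 - v$. Therefore
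\[
\gamma_\nu(r) = \min_{\theta > 0}\, e^{\theta(r+1) - 1/2}\, \theta^{-\theta}\, \Gamma(\theta).
\]
For the standard Gaussian distribution we have $Z_\nu(\theta) = \sqrt{2\pi/\theta}$ and $\gamma_\nu(r) = \sqrt{4\pi r}$, in accordance with \eqref{eqn:gaussian}. A comparison with the cube shows that the exponential factor really depends on the measure.
\end{example}

\subsection{The best constant in the universal bound}
Our last result gives the sharp form of \eqref{eqn:BP.upper} in the exponential regime.

\begin{theorem} \label{thm:universal}
Under the assumptions of Theorem \ref{thm:main},
\begin{equation} \label{eqn:universal}
F_\mu(N) \leq N (2\pi d)^{d/2}\, e^{C\varepsilon_d}.
\end{equation}
The constant $2\pi$ cannot be lowered, even for uniform measures on convex bodies.
\end{theorem}
\begin{proof}
The bound follows from Theorem \ref{thm:main}, inequality \eqref{eqn:area.universal} and Stirling's formula.

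For sharpness, let $\mu$ be uniform on the unit ball and let $N = \lceil e^{rd} \rceil$ with $r > 0$ fixed. The marginal density $A(t)$ is proportional to $(1-t^2)^{(d-1)/2}$. Let $q_\pm$ be as in the proof of Theorem \ref{thm:main}. Uniformly for $q \in [q_-, q_+]$, the distance $t$ from the origin to $H(u,q)$ satisfies $1 - t^2 \to e^{-2r}$ as $d \to \infty$. By \eqref{eqn:hazard},
\[
\lambda(u,q) \geq -\frac{A'(t)}{A(t)} = \frac{(d-1)t}{1-t^2}.
\]
The section is a ball of radius $\sqrt{1-t^2}$, and the isotropic ball has radius $\sqrt{d+2}$. Proposition \ref{prop:simplex}, applied to a central section of the latter, gives
\[
J_\mu(H(u,q)) = \left( \frac{1-t^2}{d+2} \right)^{(d-1)/2} \sqrt{d!}\; e^{O(\varepsilon_d)}.
\]
We substitute these estimates in \eqref{eqn:Phi} and use \eqref{eqn:BP}, \eqref{eqn:B} and $\sqrt{d!}\, |S^{d-1}| = (2\pi)^{d/2} e^{o(d)}$. This yields
\[
F_\mu(N) \geq \big( 2\pi d\, (e^{2r} - 1) \big)^{d/2} e^{-o(d)} = N \big( 2\pi (1 - e^{-2r})\, d \big)^{d/2} e^{-o(d)}.
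\]
Since $r$ may be arbitrarily large, no constant smaller than $2\pi$ is possible in \eqref{eqn:universal}.
\end{proof}

\begin{remark}
Our results concern the expectation, and we do not prove that the number of facets is concentrated. Log-concavity is used in each of the three steps of Section \ref{sec:main}. In particular, the exponential rate for random $0/1$ polytopes is not covered by Theorem \ref{thm:product}.
\end{remark}

\appendix
\section*{Appendix: Miscellaneous proofs}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The set $\cD$ is convex by H\"older's inequality. An integrable log-concave function decays exponentially, and applying this to $f_y$ shows that $\cD$ is open. Thus $\Lambda$ is smooth and strictly convex on $\cD$, and by Fatou's lemma it tends to infinity at every finite boundary point.

(i) The function $\rho \mapsto \langle u, m(\rho u) \rangle$ is the derivative of $\rho \mapsto \Lambda(\rho u)$. It is therefore continuous and strictly increasing, and it vanishes at $\rho = 0$. If the ray leaves $\cD$, this derivative tends to infinity. If it does not, the derivative converges to $\lim_{\rho \to \infty} \Lambda(\rho u)/\rho$. In both cases the limit is the supremum of $\langle u, \cdot \rangle$ over the support.

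Differentiating the definition of $I$ gives $\rho\, \partial_\rho I = \sigma^2 > 0$. It remains to show that $I \to \infty$ at the end of the ray. The half-space $\{\langle u, x - m(\rho u) \rangle > 0\}$ has $\mu_{\rho u}$-measure at least $1/e$, while its $\mu$-measure $p$ tends to $0$. By the data processing inequality for relative entropy, $I(\rho u) \geq e^{-1} \log(1/p) - \log 2 \to \infty$.

(ii) Let $y \neq 0$, let $X \sim \mu_y$, and put $S = \langle y, X - m(y) \rangle$. Then $S/\sigma$ is log-concave with mean $0$ and variance $1$, and $\E e^{-S} = e^{I(y)}$. By Lemma \ref{lem:1d}(i),
\[
\PP(S \leq -\sigma/10) \geq \frac1e - \frac1{10} \geq \frac14.
\]
Hence $I \geq \sigma/10 - \log 4$, which gives the first bound. If $\sigma \leq 1/4$, the tail estimate in the same lemma gives $\E e^{-S} \leq \E e^{|S|/(4\sigma)} \leq \frac43 e^{1/4} < e$. So $I < 1$ in that case, and the second bound follows.
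\end{proof}

\end{document}
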